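\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Gs}{\mathsf{G}}
\newcommand{\GR}{\Gs^{\diamond}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ob}{\overline{\beta}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\expo}{\mathsf{e}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Martin boundary of isoradial graphs by the maximum principle]{The Martin boundary of killed random walks on isoradial graphs, by the maximum principle}
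\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boutillier and Raschel found the limit of the Martin kernel of killed random walks on quasicrystalline isoradial graphs, by a saddle-point analysis of a contour integral for the Green function. We prove their theorem from the maximum principle and planarity, without estimating the Green function. The same argument shows that the Martin boundary is a circle and is minimal. It applies to every isoradial graph with angles bounded away from the degenerate values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{The theorem of Ney and Spitzer}

Let $G$ be the Green function of an irreducible random walk on $\ZZ^d$ with bounded steps and non-zero drift. Ney and Spitzer \cite{NeSp-66} proved that when $y$ tends to infinity in a fixed direction, the Martin kernel $G(x_1,y)/G(x_0,y)$ converges to an exponential $e^{\zeta\cdot(x_1-x_0)}$, and that the directions parametrize the Martin boundary. The same holds for walks killed at a constant rate \cite[Sec.~25.B]{Wo-00}. In both cases one first finds an equivalent of $G(x,y)$, using translation invariance, and then takes a quotient.

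\subsection{Inhomogeneous walks and isoradial graphs}

Versions of this theorem are known for some inhomogeneous models, such as walks in a quadrant \cite{KuMa-98,IRLo-10}. Isoradial graphs provide models that are inhomogeneous everywhere. Extending work of Kenyon \cite{Ke-02}, Boutillier, de Tili\`ere and Raschel \cite{BodTRa-17} equipped them with elliptic conductances and masses for which there is an explicit family of harmonic functions, the discrete exponentials $\expo_{(x,y)}(u)$. They wrote $G(x,y)$ as a contour integral of $\expo_{(x,y)}$ and, for quasicrystalline graphs, obtained its asymptotics by the saddle-point method \cite[Thms~12 and~14]{BodTRa-17}.

Boutillier and Raschel \cite{BoRa-22} carried an additional factor through that analysis and proved that
\begin{equation}
\label{eq:intro}
\lim_{y\to\infty}\frac{G(x_1,y)}{G(x_0,y)}=\expo_{(x_1,x_0)}(u_0),
\end{equation}
where $u_0$ is the limiting position of the saddle point.\footnote{The statement of \cite[Thm~1]{BoRa-22} displays $\expo_{(x_0,x_1)}$. The computation in its proof gives the order of indices written here.} For asymptotically flat graphs they showed that the boundary is a circle, by differentiating $u_0$ with respect to the direction. They deduced minimality from Martin's integral representation. We know of no other proof of \eqref{eq:intro}. See \cite{Re-24,Ba-25} for later work on this model, and \cite{ChIzMa-23} for estimates of related contour integrals in the Ising model.

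\subsection{Main results}

We prove \eqref{eq:intro} (Theorem~\ref{thm:main-1}), identify the boundary with a circle (Theorem~\ref{thm:main-2}) and show that it is minimal (Theorem~\ref{thm:main-3}).
\begin{itemize}
\item Two facts about the model are quoted: the masses are positive and the exponentials are harmonic. The contour integral, the saddle-point method and Martin's representation are not needed. In return, we get no equivalent of $G$ itself.
\item The three theorems follow from one inequality, Proposition~\ref{prop:harnack}.
\item The graph need not be quasicrystalline or asymptotically flat.
\end{itemize}

The positive exponentials form a circle of functions $h_t$. By the maximum principle, from any vertex one can reach infinity in the direction $t$ while keeping a given positive superharmonic function below $2h_t$. We do this for the Martin kernel in two directions, one on each side of the pole $y$. The two paths fence off the pole, so behind them the kernel is bounded by exponentials. In the limit it is at most $8h_t$. The same fence shows that $h_t$ is minimal, and so the limit equals $h_t$.

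Several of these ideas have precedents. Comparing with paths in neighboring directions is the path-crossing trick of first-passage percolation, due to Alm and Wierman \cite{AlWi-99}. Planar separation is used to identify boundaries of graphs in \cite{AnBaGuNa-16,HuPe-17}. Deducing minimality from a uniform Harnack-type inequality is classical, see for instance \cite{An-87}. Lemma~\ref{lem:chart} is a variant of the deformation of rhombus tilings studied by Kenyon and Schlenker \cite{KeSc-05}.

Section~\ref{sec:iso} describes the model and defines directions in the graph. The theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:quasi} translates Theorem~\ref{thm:main-1} into the lattice coordinates used in \cite{BoRa-22}.

\section{Isoradial graphs, Green functions and exponential functions}
\label{sec:iso}

\subsection{Isoradial graphs and their Green functions}

Let $\Gs$ be an isoradial graph filling the plane $\CC$: each face is inscribed in a circle of radius $1$ whose center is interior to the face. Joining each center to the corners of its face gives the \emph{diamond graph} $\GR$, a tiling by rhombi with unit sides. An edge $e$ of $\Gs$ is a diagonal of one rhombus and makes an angle $\overline\theta_e$ with its sides. As in \cite{BoRa-22}, we assume that $\overline\theta_e\in(\epsilon,\frac\pi2-\epsilon)$ for some $\epsilon>0$.

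Fix an elliptic modulus $k\in(0,1)$. We use the standard notation $k',K,K',E$ and $\jsc,\dn,\dc$ of \cite[Chaps.~16 and~17]{AbSt-64}. The letters $c,C$ denote positive constants that depend only on $k$ and $\epsilon$ and may change from line to line. Distances $|x-y|$ are Euclidean, and angles are taken modulo $2\pi$.

The massive Laplacian is
\begin{equation*}
\Delta g(x)=\sum_{z\sim x}\rho_{xz}\bigl(g(x)-g(z)\bigr)+m^2(x)g(x),
\end{equation*}
where, with $\theta_e=\frac{2K}{\pi}\overline\theta_e$,
\begin{equation*}
\rho_e=\jsc(\theta_e),\qquad
m^2(x)=\sum_{e\ni x}\Bigl(\frac1{k'}\int_0^{\theta_e}\Bigl(\dc^2(v)+\frac{E-K}{K}\Bigr)\ud v-\rho_e\Bigr).
\end{equation*}
The conductances $\rho_e$ are positive, and so are the masses \cite[Prop.~6]{BodTRa-17}. A function $g$ is \emph{harmonic} if $\Delta g=0$ and \emph{superharmonic} if $\Delta g\geq0$.

Put $D(x)=m^2(x)+\sum_{z\sim x}\rho_{xz}$. The killed walk has transition probabilities $P(x,z)=\rho_{xz}/D(x)$, and the Green function is $G(x,y)=\sum_{n\geq0}P^n(x,y)/D(y)$. All we need about it is that
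\begin{equation}
\label{eq:green}
0<G(\cdot,y)\leq G(y,y)<\infty,\qquad \Delta G(\cdot,y)=\mathbf 1_{\{y\}}.
\end{equation}

A superharmonic function $g\geq0$ satisfies $g(x)\geq P(x,z)g(z)$ for $x\sim z$. Hence it is either zero or everywhere positive. For the same reason, if $y_n\to\infty$, a subsequence of $G(\cdot,y_n)/G(x_0,y_n)$ converges pointwise to a positive harmonic function. These limits, with the topology of pointwise convergence, form the \emph{Martin boundary}.

\subsection{Exponential functions}

If a path of $\GR$ from $x$ to $y$ has steps $e^{i\oa_j}$, and $\alpha_j=\frac{2K}\pi\oa_j$, then
\begin{equation*}
\expo_{(x,y)}(u)=\prod_j i\sqrt{k'}\,\jsc\Bigl(\frac{u-\alpha_j}{2}\Bigr).
\end{equation*}
This is a harmonic function of $x\in\Gs$ \cite[Prop.~11]{BodTRa-17}. We only use it for $u\in2iK'+\RR$. Set
\begin{equation*}
f(t)=\log\frac{\dn(Kt/\pi)}{\sqrt{k'}},\qquad \Phi_{xy}(t)=\sum_j f(t-\oa_j).
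\end{equation*}
The function $f$ is smooth and even, and $f(t+\pi)=-f(t)$. In particular $\Phi_{xy}$ does not depend on the path. Since $\jsc(u+iK')=i/\dn(u)$, and since paths of $\GR$ between vertices of $\Gs$ have even length,
\begin{equation}
\label{eq:expo}
\expo_{(y,x)}\Bigl(2iK'+\frac{2K}{\pi}t\Bigr)=\exp\Phi_{xy}(t)\qquad(x,y\in\Gs).
\end{equation}

Opposite sides of a rhombus carry the same increment, so $\Phi_{xy}$ extends to all $x,y\in\CC$, affinely on each rhombus in each variable. Then $\Phi_{xz}=\Phi_{xy}+\Phi_{yz}$, and the bound on the angles gives
\begin{equation}
\label{eq:upper}
\bigl|\Phi_{xy}^{(j)}(t)\bigr|\leq C|x-y|\qquad(0\leq j\leq3).
\end{equation}

\subsection{Going to infinity in an isoradial graph}

Each angle $t$ gives a way of redrawing the plane. Define $\Psi_t:\CC\to\CC$, up to a translation, by
\begin{equation*}
\Psi_t(y)-\Psi_t(x)=-\Phi_{xy}''(t)+i\Phi_{xy}'(t).
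\end{equation*}

\begin{lem}
\label{lem:chart}
The map $\Psi_t$ is a homeomorphism of $\CC$, and
\begin{equation*}
c|x-y|\leq|\Psi_t(x)-\Psi_t(y)|\leq C|x-y|.
\end{equation*}
\end{lem}

\begin{proof}
An edge $e^{i\oa}$ of $\GR$ is sent to the vector $w(\oa-t)$, where $w=-f''-if'$. The zeros of $f'$ are the multiples of $\pi$, and they are simple. The identity $(\log\dn)''=k'^2/\dn^2-\dn^2$ reads $f''=-\lambda\sinh2f$, with $\lambda=2k'K^2/\pi^2$. Therefore
\begin{equation*}
\operatorname{Im}(\overline w\,w')=f''^2-f'f'''=f''^2+2\lambda f'^2\cosh 2f>0.
\end{equation*}
So $\arg w$ is strictly increasing. As $w(s+\pi)=-w(s)$ and $w$ is real only on $\pi\ZZ$, the argument increases by exactly $\pi$ on each interval of length $\pi$.

A corner of a rhombus with sides $e^{i\oa},e^{i\ob}$, where $0<\ob-\oa<\pi$, thus becomes a corner of a parallelogram with angle $\arg w(\ob-t)-\arg w(\oa-t)\in(0,\pi)$. These angles add up to $2\pi$ around each vertex, so $\Psi_t$ is a local homeomorphism. Since $\ob-\oa\in[2\epsilon,\pi-2\epsilon]$, compactness shows that $\Psi_t$ multiplies lengths of curves by a factor in $[c,C]$. The lift of a segment therefore cannot escape to infinity. Hence $\Psi_t$ is a covering of $\CC$, and so a homeomorphism. The inequalities follow by applying the bound on lengths to segments and to their lifts.
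\end{proof}

The next lemma says that $\Phi_{xy}(t)$ behaves like $|x-y|\cos(\omega-t)$ for some angle $\omega$.

\begin{lem}
\label{lem:direction}
For distinct $x,y\in\CC$, the function $\Phi_{xy}$ has exactly two critical points, a maximum at an angle $\omega=\omega(x,y)$ and a minimum at $\omega+\pi$. Moreover
\begin{align}
|\Phi_{xy}'(t)|&\geq c|x-y|\,|\sin(\omega-t)|,\label{eq:slope}\\
\Phi_{xy}(\omega)-\Phi_{xy}(t)&\geq c|x-y|\,\bigl(1-\cos(\omega-t)\bigr),\label{eq:gap}\\
\Phi_{xy}(\omega)=-\Phi_{xy}(\omega+\pi)&\geq c|x-y|.\label{eq:max}
\end{align}
\end{lem}

\begin{proof}
Let $F=\Phi_{xy}/|x-y|$. Lemma~\ref{lem:chart} gives $|F'|+|F''|\geq c$. So the zeros of $F'$ are simple, and their number is locally constant on the connected set of pairs $x\neq y$. This number is $2$ when $xy$ is an edge of $\GR$, hence always. The two zeros are antipodal because $F(t+\pi)=-F(t)$.

If $|F'(t)|$ is below a small constant, then $|F''|\geq c$ on an interval of fixed length around $t$, because $|F'''|\leq C$. In that case $F'$ vanishes within distance $C|F'(t)|$ of $t$. This proves \eqref{eq:slope}. Integration gives \eqref{eq:gap}, and \eqref{eq:max} is the case $t=\omega+\pi$.
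\end{proof}

We call $\omega(x,y)$ the \emph{direction} from $x$ to $y$. By the definition of $\Psi_t$,
\begin{equation}
\label{eq:horizontal}
\omega(x,y)=t\iff\Psi_t(y)-\Psi_t(x)\in(0,\infty).
\end{equation}
For distant $y$ the starting point hardly matters: \eqref{eq:upper} and \eqref{eq:gap} give
\begin{equation}
\label{eq:base}
1-\cos\bigl(\omega(x,y)-\omega(x',y)\bigr)\leq C|x-x'|/|x-y|.
\end{equation}

The direction is the saddle point of \cite[Sec.~2.4]{BoRa-22}. There, $v_0$ is the critical point of $v\mapsto\log\expo_{(x_0,y)}(2iK'+v)$ at which this function is negative. By \eqref{eq:expo} and Lemma~\ref{lem:direction},
\begin{equation}
\label{eq:v0}
v_0=\frac{2K}{\pi}\,\omega(x_0,y).
\end{equation}

\section{Main results and proofs}
\label{sec:main}

\subsection{Statements}

Let $\Gs$ be any graph as in Section~\ref{sec:iso}, and let $x_0,x_1$ be two of its vertices.

\begin{thm}[limit of the Martin kernel]
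\label{thm:main-1}
Let $y_n\to\infty$ be vertices with $\omega(x_0,y_n)\to t$, and put $u_0=2iK'+\frac{2K}\pi t$. Then
\begin{equation*}
\lim_{n\to\infty}\frac{G(x_1,y_n)}{G(x_0,y_n)}=\expo_{(x_1,x_0)}(u_0).
\end{equation*}
If $\Gs$ is quasicrystalline, $\omega(x_0,y_n)$ converges whenever the reduced coordinates of $y_n-x_0$ do, and the conclusion also holds for the Green function lifted to $\ZZ^d$.
\end{thm}

The last sentence is explained and proved in Section~\ref{sec:quasi}.

\begin{thm}[the boundary is a circle]
\label{thm:main-2}
Every point of the circle $2iK'+\RR/4K\ZZ$ occurs as $u_0$ in Theorem~\ref{thm:main-1}. The map $u_0\mapsto\expo_{(\cdot,x_0)}(u_0)$ is a homeomorphism from this circle onto the Martin boundary.
\end{thm}

\begin{thm}[minimality]
\label{thm:main-3}
For $v\in\RR$, the function $h=\expo_{(\cdot,x_0)}(2iK'+v)$ is minimal: every harmonic function $g$ with $0\leq g\leq h$ is a multiple of $h$.
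\end{thm}

Replacing $v$ by $v+2K$ gives the same statement for $\expo_{(x_0,\cdot)}(2iK'+v)$.

\subsection{Fencing off the pole}

Choose a vertex $a$ of $\Gs$, called the \emph{base point}, and set for $p\in\CC$
\begin{equation*}
h_t(p)=\exp\Phi_{ap}(t),\qquad W(p)=\frac1{2\pi}\int_0^{2\pi}h_s(p)\,\ud s.
\end{equation*}
By \eqref{eq:expo}, these functions are harmonic on $\Gs$. They equal $1$ at $a$. A change of base point multiplies $h_t$ by a constant. Comparing $h_t$ with the average $W$ detects the direction $t$.

\begin{lem}
\label{lem:W}
We have $W\geq1$, and $W(p)\to\infty$ as $p\to\infty$. For all $M,\delta>0$ there is $R=R(k,\epsilon,M,\delta)$ such that
\begin{equation*}
W(p)\leq Mh_t(p)\ \text{ and }\ |p-a|\geq R\quad\Longrightarrow\quad|\omega(a,p)-t|<\delta.
\end{equation*}
\end{lem}

\begin{proof}
The bound $W\geq1$ comes from $h_{s+\pi}=1/h_s$. Let $r=|p-a|$ and $\omega=\omega(a,p)$. By \eqref{eq:upper}, $h_s(p)\geq c\,h_\omega(p)$ when $|s-\omega|\leq1/(1+r)$. So $W(p)\geq c\,h_\omega(p)/(1+r)$, and \eqref{eq:max} and \eqref{eq:gap} give
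\begin{equation*}
W(p)\geq\frac{c\,e^{cr}}{1+r},\qquad
\frac{W(p)}{h_t(p)}\geq\frac{c\,e^{cr(1-\cos(\omega-t))}}{1+r}.\qedhere
\end{equation*}
\end{proof}

We use the maximum principle in the following form.

\begin{lem}
\label{lem:max}
Let $F$ be a real function on the vertices of $\Gs$. Every finite connected component $A$ of $\{F\leq0\}$ contains a vertex where $\Delta F<0$.
\end{lem}

\begin{proof}
The edges inside $A$ cancel in the sum of $\Delta F$ over $A$, so
\begin{equation*}
\sum_{x\in A}\Delta F(x)=\sum_{x\in A}m^2(x)F(x)+\sum_{\substack{x\in A,\ z\notin A\\ z\sim x}}\rho_{xz}\bigl(F(x)-F(z)\bigr)<0.\qedhere
\end{equation*}
\end{proof}

Let $g$ be positive and superharmonic, with $g(a)=1$. Define
\begin{equation*}
\Gamma_t=\text{the connected component of $a$ in }\{g+W\leq2h_t\},
\end{equation*}
and draw it in the plane together with its edges. By Lemma~\ref{lem:max}, $\Gamma_t$ is infinite. The function $W/h_t$ is convex on each rhombus, being an average of exponentials of affine functions. Hence
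\begin{equation}
\label{eq:Gamma}
1\leq W\leq2h_t\quad\text{at every point of }\Gamma_t,\text{ edges included.}
\end{equation}
By Lemma~\ref{lem:W}, $\omega(a,p)\to t$ as $p\to\infty$ in $\Gamma_t$. Two such sets form the fence.

\begin{lem}
\label{lem:fence}
There is $\delta_0=\delta_0(k,\epsilon)\in(0,1)$ and, for each $\delta\in(0,\delta_0)$, a number $R=R(k,\epsilon,\delta)$ with the following property. Let $g$ be positive and superharmonic with $g(a)=1$. Let the angle $t$ and the vertices $b,y$ satisfy
\begin{equation}
\label{eq:hyp}
h_{t\pm\delta}(b)<\tfrac12,\qquad|y-a|\geq R,\qquad|\omega(a,y)-t|\leq\tfrac\delta2.
\end{equation}
Then every path of $\Gs$ from $b$ to $y$ has a vertex where $g<2h_{t-\delta}+2h_{t+\delta}$.
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\draw[thick,blue] plot[smooth] coordinates {(0,0) (0.5,0.5) (1.4,0.6) (2.4,1.2) (3.6,1.3) (5,1.9)};
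\draw[thick,blue] plot[smooth] coordinates {(0,0) (0.7,-0.3) (1.5,-0.8) (2.6,-0.9) (3.7,-1.4) (5,-1.7)};
\draw[red] plot[smooth] coordinates {(-2,0.4) (-0.8,1) (0.6,1.1) (2,0.3) (3,0.4) (4,0)};
\draw[dashed] (-4.5,0.4)--(-2,0.4);
\draw[dashed] (4,0)--(6.5,0);
\fill (0,0) circle (2pt) node[left]{$a$};
\fill (-2,0.4) circle (2pt) node[below]{$b$};
\fill (4,0) circle (2pt) node[below]{$y$};
\node[right] at (5,1.9) {$\Gamma_{t+\delta}$};
\node[right] at (5,-1.7) {$\Gamma_{t-\delta}$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:fence}, drawn through $\Psi_\omega$.}
\label{fig:fence}
\end{figure}

\begin{proof}
Put $\omega=\omega(a,y)$ and draw the plane through the homeomorphism $\Psi_\omega$, with $a$ at the origin (Figure~\ref{fig:fence}). The height of a point $p$ is then $\Phi'_{ap}(\omega)$, and $y$ lies on the positive real axis by \eqref{eq:horizontal}. The set $\Gamma=\Gamma_{t-\delta}\cup\Gamma_{t+\delta}$ is connected. We make three observations.

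(i) \emph{The height is unbounded above and below on $\Gamma$.} As $p\to\infty$ in $\Gamma_{t+\delta}$, the angle $\omega(a,p)-\omega$ tends to $t+\delta-\omega\in[\frac\delta2,\frac{3\delta}2]$. By Lemma~\ref{lem:direction}, $\Phi'_{ap}(\omega)\to+\infty$. Likewise the height tends to $-\infty$ on $\Gamma_{t-\delta}$.

(ii) \emph{The horizontal half-line to the right of $y$ misses $\Gamma$.} Its points $p$ satisfy $\omega(a,p)=\omega$ by \eqref{eq:horizontal}, and $|p-a|\geq cR$ by Lemma~\ref{lem:chart}. Since $\omega$ is at distance at least $\frac\delta2$ from $t\pm\delta$, Lemma~\ref{lem:W} gives $W(p)>2h_{t\pm\delta}(p)$ if $R$ is large. By \eqref{eq:Gamma}, $p\notin\Gamma$.

(iii) \emph{The horizontal half-line to the left of $b$ misses $\Gamma$.} For $p\neq b$ on it, $\Phi_{bp}$ has its minimum at $\omega$. By \eqref{eq:max} and \eqref{eq:upper},
\begin{equation*}
\Phi_{bp}(t\pm\delta)\leq(C\delta-c)|p-b|\leq0
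\end{equation*}
if $\delta_0$ is small. So $h_{t\pm\delta}\leq h_{t\pm\delta}(b)<\frac12$ on the half-line, and \eqref{eq:Gamma} applies again.

A path from $b$ to $y$, extended by the two half-lines, runs from one end of some horizontal strip to the other. By the Jordan curve theorem it separates the points above the strip from those below, so it meets $\Gamma$ by (i). By (ii) and (iii), the path itself meets $\Gamma$. As $\Gs$ is embedded, they share a vertex. There $g<2h_{t-\delta}$ or $g<2h_{t+\delta}$.
\end{proof}

\begin{prop}
\label{prop:harnack}
Let $g$ be a positive harmonic function and $t$ an angle. Assume that either
\begin{enumerate}
\item[(a)] $g/h_t$ is bounded, or
\item[(b)] $g=\lim G(\cdot,y_n)/G(x_0,y_n)$, where $y_n\to\infty$ and $\omega(x_0,y_n)\to t$.
\end{enumerate}
Then $\sup g/h_t\leq8\inf g/h_t$.
\end{prop}

\begin{proof}
Fix two vertices $a_0,b$. We show that $g/h_t$ at $b$ is at most $8$ times its value at $a_0$. This assertion depends neither on the base point nor on the normalization of $g$.

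First take $a_0$ as base point, with $g(a_0)=1$. On the infinite set $\Gamma_t$ we have $g\leq2h_t$ and $h_t\geq W/2\to\infty$. So there is a vertex $a$ with
\begin{equation*}
\frac{g(a)}{h_t(a)}\leq2\,\frac{g(a_0)}{h_t(a_0)}\qquad\text{and}\qquad h_t(a)>2h_t(b).
\end{equation*}

Now take $a$ as base point, with $g(a)=1$. Then $h_t(b)<\frac12$, and it remains to prove that $g(b)\leq4h_t(b)$. Let $\eta>0$, and let $\delta<\delta_0$ be so small that $h_{t\pm\delta}(b)<\frac12$. Consider the harmonic function
\begin{equation*}
H=2h_{t-\delta}+2h_{t+\delta}+\eta W.
\end{equation*}
It is enough to show that $g(b)\leq H(b)$, since we may then let $\eta$ and $\delta$ tend to $0$. Suppose that $g(b)>H(b)$.

In case (a), the component of $b$ in $\{g\geq H\}$ is infinite by Lemma~\ref{lem:max}. On it $W/h_t\leq g/(\eta h_t)$ is bounded. By Lemma~\ref{lem:W}, it contains a vertex $y$ satisfying \eqref{eq:hyp}. A path from $b$ to $y$ inside the component contradicts Lemma~\ref{lem:fence}.

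In case (b), the functions $g_n=G(\cdot,y_n)/G(a,y_n)$ converge to $g$. For large $n$ we have $g_n(b)>H(b)$, and $y=y_n$ satisfies \eqref{eq:hyp} by \eqref{eq:base}. The component of $b$ in $\{g_n\geq H\}$ is finite, because $g_n$ is bounded and $W\to\infty$. By Lemma~\ref{lem:max} it contains a vertex where $\Delta g_n>0$, and by \eqref{eq:green} this vertex is $y_n$. A path from $b$ to $y_n$ inside the component contradicts Lemma~\ref{lem:fence}, applied to $g_n$.
\end{proof}

\subsection{Proofs}

We take $x_0$ as base point, so that $h_t=\expo_{(\cdot,x_0)}(2iK'+\frac{2K}\pi t)$.

\begin{proof}[Proof of Theorem~\ref{thm:main-3}]
Let $g$ be harmonic with $0\leq g\leq h_t$, and put $\kappa=\inf g/h_t$. The harmonic function $g-\kappa h_t$ is either zero or positive. Its ratio to $h_t$ is bounded and has infimum $0$, so Proposition~\ref{prop:harnack}(a) shows that it cannot be positive.
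\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
Let $g$ be a subsequential limit of $G(\cdot,y_n)/G(x_0,y_n)$. Since $g(x_0)=h_t(x_0)=1$, Proposition~\ref{prop:harnack}(b) gives $g\leq8h_t$. By Theorem~\ref{thm:main-3}, $g=h_t$. So the whole sequence converges to $h_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
Every sequence $y_n\to\infty$ has a subsequence along which $\omega(x_0,y_n)$ converges. By Theorem~\ref{thm:main-1}, every boundary point is therefore one of the $h_t$. Conversely, given $t$, let $y_n\to\infty$ in the set $\Gamma_t$ associated with $g=1$. Then $\omega(x_0,y_n)\to t$, so $h_t$ is a boundary point. If $h_s=h_t$ on $\Gs$, Lemma~\ref{lem:W} also gives $\omega(x_0,y_n)\to s$, whence $s=t$. Thus $t\mapsto h_t$ is a continuous bijection from the circle onto the boundary, and by compactness a homeomorphism.
\end{proof}

\section{The case of quasicrystalline graphs}
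\label{sec:quasi}

In \cite[Secs.~2.2 and~2.5]{BoRa-22} the graph is \emph{quasicrystalline}, which means that the edges of $\GR$ have finitely many directions $\pm e^{i\oa_1},\dots,\pm e^{i\oa_d}$, and convergence to infinity is expressed in $\ZZ^d$. We check that this formulation follows from the above.

\subsection{Reduced coordinates}
\label{subsec:reduced}

Replacing each step $e^{i\oa_j}$ by the basis vector $e_j$ lifts $\GR$ to a \emph{monotone surface} in $\ZZ^d$, whose even points are the vertices of $\Gs$. If $y-x_0$ lifts to $\sum N_je_j$ and $N=\sum|N_j|$, its \emph{reduced coordinates} are the numbers $N_j/N$. We have
\begin{equation*}
\frac1N\,\Phi_{x_0y}(s)=\sum_{j=1}^d\frac{N_j}{N}\,f(s-\oa_j).
\end{equation*}
Also $N\leq C|y-x_0|$, because the segment $[x_0,y]$ meets at most $C|y-x_0|$ rhombi.

Suppose that the reduced coordinates of $y_n-x_0$ converge. Then $\Phi_{x_0y_n}/N$ converges uniformly to a function $F$. By \eqref{eq:gap}, any limit point $t$ of $\omega(x_0,y_n)$ satisfies $F(t)-F(s)\geq c(1-\cos(t-s))$ for all $s$. So $F$ has a unique maximizer $t$, and $\omega(x_0,y_n)\to t$. By \eqref{eq:v0}, the point $u_0$ of Theorem~\ref{thm:main-1} is that of \cite{BoRa-22}. Extracting subsequences in Theorem~\ref{thm:main-2} shows that $u_0$ covers the whole circle as the limit of the reduced coordinates varies.

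\subsection{The lifted Green function}

Call $\sum N_je_j$ \emph{admissible} if the non-zero vectors $N_je^{i\oa_j}$ lie in an open half-plane. This is the condition under which $v_0$ is defined in \cite[Sec.~2.4]{BoRa-22}, and it is recalled there that it holds for the difference of any two points of a monotone surface. Without it the statement has no meaning: for $\oa_j=(j-1)\pi/3$ and the vector $e_1-e_2+e_3$, the function $F$ has period $2\pi/3$ and singles out no point $v_0$.

Any shortest lattice path with admissible displacement lies on a monotone surface. Indeed, relabel and change signs so that its steps are among $e_1,\dots,e_d$, with $\oa_1<\dots<\oa_d<\oa_1+\pi$. Extend the path at both ends by steps $e_d$, and take its translates by $\ZZ e_1$. Each step $e_j$ with $j\neq1$ sweeps out a strip of rhombi, and these strips tile the plane.

For even points $x,y$ with $y-x$ admissible, the \emph{lifted} Green function $G(x,y)$ is the Green function of any monotone surface through $x$ and $y$. The lifted statement presupposes that this value does not depend on the surface, which is the locality property of \cite[Thm~12]{BodTRa-17}. One value of $\epsilon$ serves for all surfaces.

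\begin{proof}[End of the proof of Theorem~\ref{thm:main-1}]
Let $x_0,x_1,y_n$ be even points of $\ZZ^d$, with $y_n-x_0$ and $y_n-x_1$ admissible. Suppose that $y_n\to\infty$ with convergent reduced coordinates. By Section~\ref{subsec:reduced}, $\omega(x_0,y_n)$ and $\omega(x_1,y_n)$ have a common limit $t$. It suffices to obtain the stated limit along a subsequence of any given subsequence.

Let $z$ be the coordinatewise median of $x_0,x_1,y_n$, moved one step towards $y_n$ if it is odd. It takes finitely many values, so we may assume that it does not depend on $n$. Fix $i\in\{0,1\}$. The point $z$ lies on a shortest lattice path from $x_i$ to $y_n$, so some surface $\Gs_n$ contains $x_i$, $z$ and $y_n$. Each ball around $x_i$ can be tiled in only finitely many ways. We may thus assume that $\Gs_n$ agrees with a fixed graph $\Gs_\infty$ on balls of radius tending to infinity, and that $G(\cdot,y_n)/G(x_i,y_n)$ converges to a positive harmonic function $g$ on $\Gs_\infty$.

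Proposition~\ref{prop:harnack}(b) holds for this $g$. Indeed, choose $a_0,b,a$ in $\Gs_\infty$ and carry out the last paragraph of its proof in $\Gs_n$. For large $n$, the numbers $h_{t\pm\delta}(b)$ and $H(b)$ are the same in both graphs, and the constants in \eqref{eq:base} and Lemma~\ref{lem:fence} do not depend on the graph. Theorem~\ref{thm:main-3} on $\Gs_\infty$ then identifies $g$, and
\begin{equation*}
\frac{G(z,y_n)}{G(x_i,y_n)}\longrightarrow\expo_{(z,x_i)}(u_0)\qquad(i=0,1).
\end{equation*}
The quotient of these two limits is $\expo_{(x_1,x_0)}(u_0)$.
\end{proof}

\end{document}
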